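\documentclass[a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\title[Local eventual positivity and Fujita's theorem]{Local eventual positivity and the failure of Fujita's theorem for the biharmonic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\begin{abstract}
We give a negative answer to the question of whether Fujita's blow-up theorem extends to the equation $u_t+\Delta^2u=|u|^{p-1}u$ on $\RR^N$. For a set of dimensions of density $1/2$, all small and sufficiently localised initial data yield global solutions, both at the Fujita exponent $p=1+4/N$ and on an interval of exponents below it. For small multiples of a non-negative datum, these solutions are locally eventually positive. The proof compresses the nonlinearity by the limit projection of the rescaled biharmonic semigroup. The sign of the resulting coefficient oscillates with the dimension, at a rate determined by the first zero of the Airy function.
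\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of main results}
By a theorem of Fujita~\cite{Fu}, completed at the endpoint by later authors (see~\cite{Ha,We}), every non-trivial non-negative solution of $u_t-\Delta u=u^p$ on $\RR^N$ blows up in finite time if $1<p\le 1+2/N$. For the fourth-order problem
\begin{equation}\label{eq:main}
	u_t+\Delta^2u=|u|^{p-1}u \quad\text{in }(0,\infty)\times\RR^N,\qquad u(0,\cdot)=u_0,
\end{equation}
the corresponding exponent is $p_F:=1+4/N$. Small localised data give global solutions when $p>p_F$. It is natural to ask whether the other half of Fujita's picture persists:
\begin{quote}
	If $1<p\le p_F$, does the solution of~\eqref{eq:main} blow up for every non-trivial datum $u_0\ge0$?
\end{quote}
The question goes back to the work of Ferrero, Gazzola and Grunau~\cite{GG07,GG08,FGG}, and to our knowledge it has remained open. The answer is known to be affirmative if the nonlinearity is replaced by $|u|^p$. The difficulty with~\eqref{eq:main} is that the kernel
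\[
	K(x):=(2\pi)^{-N}\int_{\RR^N}e^{ix\cdot\eta-|\eta|^4}\,d\eta
\]
of $e^{-\Delta^2}$ changes sign. The linear flow is only \emph{locally eventually positive}: the solution with a non-trivial, non-negative and compactly supported datum becomes and stays positive on each compact set.

We show that the answer is negative in general. Let $E$ be the Banach lattice of continuous functions $g:\RR^N\to\RR$ with $\langle x\rangle^{N+2}g(x)\to0$ as $|x|\to\infty$, normed by $\|g\|:=\sup_x\langle x\rangle^{N+2}|g(x)|$.

\begin{theorem}\label{thm:main}
	There is a set $\mathcal N\subset\NN$ of natural density $1/2$ such that, for every $N\in\mathcal N$, there exist $p_0\in(1,p_F)$ and $\delta,r_0,C>0$ for which the following hold whenever $p_0\le p\le p_F$.
	\begin{enumerate}[\upshape(i)]
		\item \emph{(Global existence)} If $u_0\in E$ and $\|u_0\|\le\delta$, then the solution of~\eqref{eq:main} is global, and $\|u(t,\cdot)\|_\infty\le C(1+t)^{-1/(p-1)}$.
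		\item \emph{(Local eventual positivity)} Let $g\in E$ with $\int g>0$. If $u_0=\varepsilon g$ and $\varepsilon>0$ is sufficiently small, then there is $t_0>0$ such that $u(t,x)>0$ for all $t\ge t_0$ and $|x|\le r_0t^{1/4}$.
	\end{enumerate}
\end{theorem}

The set $\mathcal N$ consists of the dimensions in which the number
\[
	\gamma_N:=\int_{\RR^N}|K(x)|^{4/N}K(x)\,dx
\]
is negative. Since $\int K=1$ and $4/N\to0$, one might expect $\gamma_N$ to be positive for large $N$. Most of our work goes into showing that this is not so.

\begin{theorem}\label{thm:gamma}
	Let $-a=-2.338\ldots$ be the largest zero of the Airy function $\Ai$. There are numbers $C_N>0$ such that
	\[
		\gamma_N=C_N\left[\cos\left(\frac{\sqrt3\,a}{2}\Big(\frac N{16}\Big)^{1/3}+\frac\pi6\right)+o(1)\right]\qquad\text{as }N\to\infty.
	\]
	In particular, $\mathcal N:=\{N:\gamma_N<0\}$ has natural density $1/2$.
\end{theorem}

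The proof is asymptotic. It does not identify the smallest element of $\mathcal N$, and it leaves the question open in low dimensions.

\subsection*{Organisation of the article}
Earlier work, and the ideas that we take from it, are discussed at the end of this introduction. Section~\ref{sec:kernel} deals only with the kernel $K$ and contains the proof of Theorem~\ref{thm:gamma}. In Section~\ref{sec:stability} we deduce Theorem~\ref{thm:main}, and also find the exact decay at $p=p_F$. Section~\ref{sec:blowup} shows that, in every dimension, small multiples of a non-negative datum do lead to blow-up if $p$ is close to $1$.

\subsection*{Notations and terminology}
We write $\langle x\rangle:=(1+|x|^2)^{1/2}$, $\alpha:=p-1$ and $f(u):=|u|^\alpha u$. The operator $S(t):=e^{-t\Delta^2}$ is convolution with $K_t(x):=t^{-N/4}K(t^{-1/4}x)$. These operators form a $C_0$-semigroup on $E$, and $f:E\to E$ is Lipschitz on bounded sets. By the \emph{solution} of~\eqref{eq:main} we mean the unique maximal mild solution in $E$. Since $\|f(u)\|\le\|u\|_\infty^\alpha\|u\|$, it is either global or unbounded in $L^\infty$ on a finite time interval. In the second case we say that it \emph{blows up}.

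The letters $c,C$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. Complex powers and logarithms are principal unless a branch is specified.

\subsection*{Earlier work on blow-up and local eventual positivity}
For the nonlinearity $|u|^p$, blow-up in the range $1<p\le p_F$ was proved by Egorov, Galaktionov, Kondratiev and Pohozaev~\cite{EGKP}. Their test function argument needs the right-hand side to be non-negative. Global existence for $p>p_F$ is studied in~\cite{GP,CM,GG07}. Local eventual positivity was found for the linear equation in~\cite{GG08}, and positivity results for~\eqref{eq:main} with $p>p_F$ appear in~\cite{FGG,GMO}. The linear theory was later put in an abstract setting by Arora~\cite{Ar} and Mui~\cite{Mui}. For recent progress on eventually positive linear semigroups, see~\cite{Arn,Do}.

In the approach of~\cite{Mui}, finite times are disregarded and order properties are read off from the limit operators of the semigroup. It is shown there that local eventual positivity, together with relatively weakly compact orbits, forces the Jacobs--de Leeuw--Glicksberg projection to be positive. We consider the biharmonic semigroup in similarity variables. Its limit projection is $Pg=(\int g)K$, which splits off the mass as in~\cite[Section 2]{Mui}. Small solutions of~\eqref{eq:main} are then governed by the compression of $f$ to the range of $P$, which for $p=p_F$ is
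\[
	Pf(MK)=\gamma_Nf(M)K,\qquad M\in\RR.
\]
If $P$ were positive, as it is for the heat equation, then the coefficient would be positive as well. Here the rescaling that makes the orbits compact destroys local eventual positivity (Remark~\ref{rmk:mui}), and the sign has to be computed.

The reduction to an equation for the mass is a familiar centre manifold argument. For higher-order equations it was used by Galaktionov~\cite{Ga}, and coefficients of the type $\gamma_N$ also occur in the bifurcation analysis of~\cite{GW}. Both papers concern equations with absorption. The new ingredient here is Theorem~\ref{thm:gamma}, which shows that a source term can act as an absorption term. Its proof uses the classical description of coalescing saddle points by Airy functions~\cite{CFU}.

\section{An explicit computation for the biharmonic heat kernel}\label{sec:kernel}

Throughout this section, $n:=N/2$ is large and $p=p_F$, so that $\alpha=2/n$. Constants are independent of $n$. The integral $\gamma_N$ involves heavy cancellation, and its integrand is not analytic. We will write the integrand as the real part of a holomorphic function and move the path of integration until it meets a branch point.

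\subsection{A holomorphic splitting of the nonlinearity}

\begin{lemma}\label{lem:G}
	For each $\alpha\in(0,1]$ there is a function $G=G_\alpha$, holomorphic on $\CC\setminus(-\infty,-1]$ and continuous on $\{\Re w\ge-1\}$, with the following properties.
	\begin{enumerate}[\upshape(i)]
		\item $f(A+\bar A)=2\Re\big(|A|^\alpha A\,G(A/\bar A)\big)$ for all $A\in\CC\setminus\{0\}$.
		\item $wG(w)+G(1/w)=(1+w)^{1+\alpha}w^{-\alpha/2}$ for all $w\in\CC\setminus(-\infty,0]$.
		\item On the closed unit disc, $G_\alpha$ is bounded uniformly in $\alpha$, and $G_\alpha\to1$ uniformly as $\alpha\to0$.
		\item $G$ continues analytically along every path in $\CC\setminus\{0,-1\}$ that starts in the unit disc. For paths of bounded length in a fixed compact subset of $\CC\setminus\{0,-1\}$, the continuations are bounded uniformly in $\alpha$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	On the unit circle, the function $g(w):=|1+w|^\alpha(1+w)$ equals the right-hand side of (ii). Its Fourier coefficients $c_j$ are real, and $c_j=c_{1-j}$ because $g(1/w)=g(w)/w$. Collapsing the circle onto $[-1,0]$ gives
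	\[
		c_{-j}=(-1)^{j+1}\frac{\sin(\pi\alpha/2)}{\pi}\int_0^1(1-s)^{1+\alpha}s^{j-1-\alpha/2}\,ds,\qquad j\ge1.
	\]
	These coefficients are absolutely summable. Define
	\[
		G(w):=c_0+\frac{\sin(\pi\alpha/2)}{\pi}\,w\int_0^1\frac{(1-s)^{1+\alpha}s^{-\alpha/2}}{1+sw}\,ds,
	\]
	so that $G(w)=\sum_{j\ge0}c_{-j}w^j$ for $|w|\le1$. We have $|1+sw|\ge1-s$ when $\Re w\ge-1$, and $c_0\to1$ as $\alpha\to0$. This gives the stated regularity and (iii). The Fourier series of $g$ yields (ii) on the unit circle, and hence everywhere by the identity theorem. Assertion (i) follows from $f(A+\bar A)=|A|^\alpha\bar A\,g(A/\bar A)$.

	The function $G(1/w)$ is holomorphic across $(-\infty,-1)$. By (ii), continuation across this cut therefore changes $G$ by a difference of two branches of $(1+w)^{1+\alpha}w^{-1-\alpha/2}$. All such branches have the same modulus, and they continue along all paths in $\CC\setminus\{0,-1\}$. The paths in the last part of (iv) are homotopic to polygons with a bounded number of edges, so they require a bounded number of crossings. Finally, $G$ itself is uniformly bounded on bounded sets by (ii) and (iii).
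\end{proof}

\subsection{Saddle point estimates}
For $\lambda\ge0$ and $r>0$ one has $e^{-\lambda^2}=\frac1{2i\sqrt\pi}\int_{r+i\RR}e^{\sigma^2/4-\lambda\sigma}\,d\sigma$. We insert this with $\lambda=|\eta|^2$ in the definition of $K$, evaluate the Gaussian integral over $\eta$, and substitute $\sigma=(2n/3)^{1/2}z$. It follows that $K(x)$ is a positive constant multiple of $k(y)$, where $|x|^2=4(2n/3)^{3/2}y$ and
\begin{equation}\label{eq:k}
	k(y):=\frac1{2\pi i}\int_{r+i\RR}e^{n\Phi(z,y)}\,dz,\qquad \Phi(z,y):=\frac{z^2}6-\log z-\frac{2y}{3z}.
\end{equation}
For $\Re y>0$ we write $k=h_++h_-$, where
\[
	h_\pm(y):=\pm\frac1{2\pi i}\left(\int_0^r+\int_r^{r\pm i\infty}\right)e^{n\Phi(z,y)}\,dz.
\]
These functions are holomorphic and independent of $r>0$, and $h_-(\bar y)=\overline{h_+(y)}$. Since
\[
	\partial_z\Phi(z,y)=\frac{z^3-3z+2y}{3z^2},
\]
two saddle points coalesce at $z=1$ when $y=1$.

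We use the saddle point method in its standard form~\cite[Chapter 4]{Ol}. Suppose that $e^g$ is integrable along a contour, that $\Re g$ tends to $-\infty$ at the ends and is maximal only at a simple saddle $z_0$, and that the contour passes there from one valley to the other. Then $|\int e^{\lambda g}|\asymp\lambda^{-1/2}e^{\lambda\Re g(z_0)}$ for large $\lambda$. This is uniform for compact families of phases and contours with uniformly controlled tails.

Let $Q:=\{y:\Re y\ge1,\ \Im y\ge0\}\setminus\{1\}$. For $y\in Q$, the polynomial $z^3-3z+2y$ has no root on the imaginary axis or the positive real axis. For real $y>1$ it has one negative root and a conjugate pair of roots with positive real part. As $Q$ is connected, there is always exactly one root $z_+$ in the open first quadrant and one root $z_-$ in the open fourth quadrant, and both are simple. Put
\[
	\Phi_\pm(y):=\Phi(z_\pm,y),\qquad \Psi(y):=\Phi_+(y)+\log y.
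\]

\begin{lemma}\label{lem:outer}
	\begin{enumerate}[\upshape(i)]
		\item $|h_\pm(y)|\asymp n^{-1/2}e^{n\Re\Phi_\pm(y)}$ for large $n$, uniformly on compact subsets of $Q$.
		\item $\Re(\Phi_+-\Phi_-)$ vanishes for real $y>1$, and its derivative with respect to $\Im y$ is negative on $Q$. It is negative at all non-real points of $Q$.
		\item $\Re\Psi(1+is)<-1/2$ for $s>0$, and $\Re\Psi(y)\to-\infty$ as $y\to\infty$ in $Q$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Writing $z_+=r+is$, we have $0\le2\Im y=s(3-3r^2+s^2)$. Hence $r^2\le1+s^2/3$, which implies
	\begin{equation}\label{eq:zplus}
		\Re z_+^2<1\qquad\text{and}\qquad\Re z_+^2\le\tfrac12(3-|z_+|^2).
	\end{equation}

	(i): For any $r>0$ and $z=r-is$ with $s>0$, direct computation gives
	\begin{equation}\label{eq:vertical}
		\frac{d}{ds}\Re\Phi(z,y)=-\frac{s}{3|z|^4}\Big[|z|^4+3|z|^2-4r\Re y+2\Big(s-\frac{r^2}s\Big)\Im y\Big].
	\end{equation}
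	The bracket has a positive derivative in $s$. If $r=\Re z_-$, it vanishes at $z_-$, so $\Re\Phi$ has a unique and non-degenerate maximum there on the vertical half-line. On $(0,r]$, the function $\Re\Phi(z,y)=\Phi(z,\Re y)$ is increasing, because $\Re y\ge1$. This proves the estimate for $h_-$.

	For $h_+$, put $q:=z_+^2/3$, so that $\Re q<1/3$ and $\Im q>0$. Then
	\[
		\Phi(z_+v,y)-\Phi_+(y)=qU(v)-V(v),
	\]
	where $U(v):=(v^2-1)/2+1/v-1$ and $V(v):=\log v+1/v-1$. We first let $v$ run through $(0,1]$. There the derivative of $\Re(qU-V)$ is $(v-1)[(v^2+v+1)\Re q-1]/v^2$, which is positive for $v<1$ and has a simple zero at $v=1$. We continue along the curve
	\[
		v=e^{\ell+i\vartheta},\qquad \cos2\vartheta=(1+2\ell)e^{-2\ell},\qquad \ell\ge0,\quad0\le\vartheta<\pi/4.
	\]
	On this curve $\Re U=\Re V=\ell-1+e^{-\ell}\cos\vartheta\ge0$. The inequality is clear for $\ell\ge1$, and for $\ell<1$ it follows from $\cos^2\vartheta\ge1-\ell^2\ge e^{2\ell}(1-\ell)^2$. Moreover
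	\[
		\Im U=\sin\vartheta\,(e^{2\ell}\cos\vartheta-e^{-\ell})>0\qquad\text{for }\ell>0,
	\]
	with $\Im U\sim3\ell^2$ as $\ell\to0$ and $\Im U\sim e^{2\ell}/2$ as $\ell\to\infty$. Since $\Re(qU-V)\le-\Im q\,\Im U$ on the curve, the maximum over the whole contour is attained only at $v=1$.

	The quadratic term at $v=1$ is $(3q-1)(v-1)^2/2$, and $\arg(3q-1)\in(\pi/2,\pi)$. Thus the directions $-1$ and $e^{i\pi/4}$ lie in opposite valleys. The contour $z=z_+v$ does represent $h_+$. Indeed, $\Re(y/z)>0$ for $0\le\arg z\le\arg z_+$, and the contour goes to infinity in a direction with argument in $(\pi/4,3\pi/4)$. This proves (i).

	(ii) and (iii): We have
	\[
		\Phi_\pm'=-\frac2{3z_\pm},\qquad\Psi'=\frac{2z_+}{3(3-z_+^2)}.
	\]
	Hence $\Phi_+'$, $-\Phi_-'$ and $\Psi'$ have positive imaginary parts, so the real parts of $\Phi_+$, $-\Phi_-$ and $\Psi$ decrease strictly with $\Im y$. For real $y>1$ we have $\Phi_-=\overline{\Phi_+}$, and $\Phi_\pm,\Psi\to\Phi(1,1)=-1/2$ as $y\to1$. The assertion at infinity follows from $\Phi_+=z_+^2/2-1-\log z_+$, the relation $|z_+|^3\sim2|y|$ and~\eqref{eq:zplus}.
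\end{proof}

Near $y=1$ we use a second variable $\xi$. From now on $y$ and $\xi$ are always related as follows, and we normalise $h_\pm$ accordingly:
\[
	y=1+\tfrac32n^{-2/3}\xi,\qquad A_\pm(\xi):=n^{1/3}e^{-n\Phi(1,y)}h_\pm(y).
\]
With $\omega:=e^{2\pi i/3}$, the limits of $A_\pm$ will be
\begin{equation}\label{eq:H}
\begin{split}
	H_\pm(\xi)&:=\pm\frac1{2\pi i}\int_{-\infty}^{\infty e^{\pm i\pi/3}}e^{\tau^3/3+\xi\tau}\,d\tau\\
	&\phantom{:}=-\omega^{\pm1}\Ai(-\omega^{\pm1}\xi)=\tfrac12\big(\Ai(-\xi)\mp i\Bi(-\xi)\big).
\end{split}
\end{equation}

\begin{lemma}\label{lem:inner}
	\begin{enumerate}[\upshape(i)]
		\item Locally uniformly in $\xi\in\CC$,
		\[
			A_\pm=H_\pm+n^{-1/3}\big(\tfrac7{12}\xi^2H_\pm+\tfrac56H_\pm'\big)+O(n^{-2/3}).
		\]
		\item There are $X,d,c>0$ such that $A_\pm(\xi)\ne0$ whenever $|\xi|\ge X$, $|y-1|\le d$ and $0\le\arg\xi\le7\pi/12$. If in addition $\arg\xi\ge\pi/2$, then $|A_+(\xi)|\le e^{-c|\xi|^{3/2}}$ and $|A_-(\xi)|\ge1$.
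	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $\Phi_0(z):=\Phi(z,1)-\Phi(1,1)$. Then $\Phi_0'(z)=(z-1)^2(z+2)/(3z^2)$ and
	\[
		\Phi_0(z)=\tfrac13(z-1)^3-\tfrac5{12}(z-1)^4+O(|z-1|^5).
	\]
	We represent $h_\pm$ on the contour made up of $(0,1]$, a short segment from $1$ in the direction $e^{\pm i\pi/3}$, and a vertical half-line. The function $\Phi_0$ increases on $(0,1]$, and by~\eqref{eq:vertical} its real part decreases along the half-line. Considering also the behaviour at $0$, $1$ and $\infty$, we obtain $\Re\Phi_0(z)\le-c|z-1|^3/|z|$ on the whole contour.

	Given $\lambda>0$, put $\varepsilon:=(\lambda/n)^{1/3}$ and $\zeta:=\lambda^{-2/3}\xi$. The substitution $z=1+\varepsilon\tau$ gives
	\[
		A_\pm(\xi)=\pm\frac{\lambda^{1/3}}{2\pi i}\int e^{\lambda g(\tau)}\,d\tau,\qquad g(\tau):=\frac{\Phi_0(1+\varepsilon\tau)}{\varepsilon^3}+\frac{\zeta\tau}{1+\varepsilon\tau}.
	\]
	On the contour, $\Re g\le(-c|\tau|^3+|\zeta\tau|)/|1+\varepsilon\tau|$. For bounded $\zeta$, $\varepsilon\le1$ and all sufficiently large $L$, this yields
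	\begin{equation}\label{eq:tail}
		\Re g(\tau)\le-c|\tau|^2\qquad\text{for }|\tau|\ge L.
	\end{equation}

	(i): Take $\lambda=1$. By~\eqref{eq:tail} we may restrict to $|\tau|\le\varepsilon^{-1/5}$, where
	\[
		e^{g(\tau)}=e^{\tau^3/3+\xi\tau}\Big(1-\varepsilon\big(\tfrac5{12}\tau^4+\xi\tau^2\big)+O\big(\varepsilon^2(1+|\tau|^8)\big)\Big).
	\]
	The coefficient of $\varepsilon$ in $A_\pm$ is thus $-\frac5{12}H_\pm^{(4)}-\xi H_\pm''$. Now use $H_\pm''=-\xi H_\pm$.

	(ii): Take $\lambda=|\xi|^{3/2}$, so that $\zeta=e^{i\theta}$ with $0\le\theta\le7\pi/12$, and $\varepsilon^2=\frac23|y-1|$. On bounded sets $g=g_0+O(\varepsilon)$, where $g_0(\tau):=\tau^3/3+\zeta\tau$. The saddles of $g_0$ are $\tau_\pm=\pm ie^{i\theta/2}$, and for $s\in\RR$,
	\[
		\Re g_0(\tau_\pm+i\omega^{\pm1}s)=\mp\tfrac23\sin\tfrac{3\theta}2-s^2\cos\big(\tfrac\theta2\mp\tfrac\pi6\big).
	\]
	The cosines are bounded below by a positive constant. Fix a large $L$. Inside the disc $|\tau|\le L$, replace the contour by the chord on this line, joined to $-L$ and $Le^{\pm i\pi/3}$ by the adjacent arcs of the circle. Moving away from the chord along these arcs decreases $\Re\tau^3$, so $\Re g_0\le-cL^2$ on them.

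	For small $\varepsilon$, the simple saddle persists, and a local adjustment of the chord makes it the unique maximum of $\Re g$. In view of~\eqref{eq:tail}, the saddle point method gives
	\[
		|A_\pm(\xi)|\asymp\lambda^{-1/6}\exp\Big(\lambda\big(\mp\tfrac23\sin\tfrac{3\theta}2+O(\varepsilon)\big)\Big),
	\]
	uniformly in $\theta$, for large $\lambda$ and small $\varepsilon$. Since $\sin(3\theta/2)\ge\sin(7\pi/8)>0$ for $\pi/2\le\theta\le7\pi/12$, the assertion follows.
\end{proof}

\subsection*{Facts about Airy functions}
The identities~\eqref{eq:H} and the following facts can be found in~\cite[Chapter 11]{Ol}. The zeros of $\Ai$ are simple and negative. If $-a>-a'$ are the two largest, then $\Ai'(-a)>0$. Moreover $\Ai\Bi'-\Ai'\Bi=1/\pi$, and
\[
	\Ai(z)=(2\sqrt\pi)^{-1}z^{-1/4}e^{-2z^{3/2}/3}\big(1+O(|z|^{-3/2})\big)
\]
on closed subsectors of $|\arg z|<\pi$.

Consequently the zeros of $H_+$ lie in the open lower half-plane, and those of $H_-$ are $a\omega,a'\omega,\dots$. The quotient $w_\infty:=H_+/H_-$ has three further properties.
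\begin{enumerate}[(a)]
	\item On $\RR$ we have $|w_\infty|=1$ and $(\arg w_\infty)'>0$. This follows from~\eqref{eq:H} and the Wronskian.
	\item If $|\xi|$ is large and $0<\arg\xi\le7\pi/12$, then $|w_\infty(\xi)|<1$. Indeed,
	\[
		w_\infty(\xi)=-i\exp\big(\tfrac{4i}3\xi^{3/2}+O(|\xi|^{-3/2})\big)\qquad\text{for }|\arg\xi|\le5\pi/8.
	\]
	This settles the case $\arg\xi\ge\pi/6$. By Cauchy's estimate for the error term, it also shows that $|w_\infty|$ decreases strictly with $\arg\xi\in[0,\pi/6]$.
	\item $\Re w_\infty(s\omega)=-1/2$ for $0\le s<a$, because $w_\infty(s\omega)=-H_-(s)/\Ai(-s)$ by~\eqref{eq:H}.
\end{enumerate}

\subsection{The sign of the integral}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
	Put
	\[
		b:=\tfrac12n^{1/3}=(N/16)^{1/3},\qquad W(\xi):=e^{-2pn(y-1)/3}y^{n-1}.
	\]
	For real $y>0$ we have $f(A_++A_-)W=n^{p/3}e^{pn/2}f(k(y))y^{n-1}$. Polar coordinates therefore show that $\gamma_N$ is a positive multiple of
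	\[
		J:=\int_{\{y>0\}}f(A_++A_-)\,W\,d\xi.
	\]
	Since $pn=n+2$, the weight satisfies
	\begin{equation}\label{eq:W}
		W(\xi)=\exp\big(b\xi+O(n|y-1|^2+|y-1|)\big)\qquad\text{for }|y-1|\le1/2.
	\end{equation}
	We call a quantity \emph{negligible} if it is $O(e^{-(a/2+c)b})$ for some $c>0$. Multiplication by a power of $n$ preserves this property. Fix $T$ with $a/2<T<a'/2$.

	\emph{Step 1: the ends of the integral.} On the line $\Re z=1$, with $\varrho:=|z|^2$ and $y>0$,
	\[
		\Re\Phi(z,y)=\frac{2-\varrho}6-\frac12\log\varrho-\frac{2y}{3\varrho}.
	\]
	For $y\le1$ this is at most $\Phi(1,y)-(\varrho-1)^2/(6\varrho)$, since $\log\varrho\ge1-1/\varrho$. Hence $|A_++A_-|\le Cn^{1/3}$ for such $y$. Also $W\le Ce^{b\xi}$ there, because $\log y\le y-1$. So the part of $J$ with $\xi\le-T$ is negligible.

	For all $y>0$ the same expression is at most $(1-\sqrt{2y})/3-\varrho/12$, and thus $|k(y)|\le Ce^{n(1-\sqrt{2y})/3}$. We can therefore fix $R$ so large that the part of $J$ with $y\ge1+R$ is $O(e^{-n})$. By Lemma~\ref{lem:outer}(iii), we may also assume that $\Re\Psi<-1/2$ at all $y\in Q$ with $|y-1|=R$.

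	Let $\xi_R$ correspond to $y=1+R$. By Lemmas~\ref{lem:outer} and~\ref{lem:inner}, the function $A_+=\overline{A_-}$ has no zero on $[-T,\xi_R]$ for large $n$. Set
	\begin{equation}\label{eq:F}
		w:=A_+/A_-,\qquad F:=(A_+A_-)^{\alpha/2}A_+\,G(w),
	\end{equation}
	where the power is positive on this interval and is continued analytically from it. Lemma~\ref{lem:G}(i) gives
	\begin{equation}\label{eq:J}
		J=2\Re\int_{-T}^{\xi_R}FW\,d\xi+\text{a negligible term}.
	\end{equation}

	\emph{Step 2: deformation away from the turning point.} Take $X$ and $d$ from Lemma~\ref{lem:inner}(ii). We increase $X$ so that (b) applies, $X\cos(7\pi/12)<-T$ and $\Ai(-X)\ne0$. Then $\Re w_\infty>-1$ on the closed arc
	\[
		\Gamma:=\{Xe^{i\theta}:0\le\theta\le7\pi/12\},
	\]
	and hence $\Re w>-1$ on $\Gamma$ for large $n$.

	Let $\Sigma$ be the following path. It starts at $\xi=Xe^{7\pi i/12}$ and runs radially outwards until $|y-1|=d$. It follows that circle clockwise to $y=1+id$, rises vertically to $y=1+iR$, and follows the circle $|y-1|=R$ down to $y=1+R$. Let $\Omega$ be the Jordan domain bounded by $\Gamma$, $\Sigma$ and $[X,\xi_R]$. By Lemmas~\ref{lem:outer} and~\ref{lem:inner}, the functions $A_\pm$ have no zeros in $\overline\Omega$ for large $n$.

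	We claim that $|w|\le1$ on $\Sigma$ for large $n$. Outside a fixed neighbourhood of the endpoint $y=1+R$, this follows from the same two lemmas. By reflection, Lemma~\ref{lem:outer}(i) holds on a full disc around that endpoint. There $we^{-n(\Phi_+-\Phi_-)}$ is holomorphic, with modulus bounded above and away from zero. Its logarithmic derivative in $y$ is thus bounded on a smaller disc. By Lemma~\ref{lem:outer}(ii), $|w|$ decreases with $\Im y$ on that disc. As $|w|=1$ on the real axis, the claim follows.

	We now have $\Re w\ge-1$ on $\partial\Omega$, so $\Re w>-1$ in $\Omega$ by the minimum principle. Hence~\eqref{eq:F} defines a function that is holomorphic in $\Omega$ and continuous on $\overline\Omega$. By Cauchy's theorem,
	\begin{equation}\label{eq:outer}
		\int_X^{\xi_R}FW\,d\xi=\int_\Gamma FW\,d\xi+\int_\Sigma FW\,d\xi.
	\end{equation}

	The last integral is negligible. To see this, note that $|A_\pm|\le e^{Cn}$ and $\alpha=2/n$, so that $|F|\le C|A_+|$ on $\Sigma$. On the first two pieces of $\Sigma$ we have $n|y-1|^2\le Cd^{1/2}|\xi|^{3/2}$. If $d$ was chosen small enough, then~\eqref{eq:W} and Lemma~\ref{lem:inner}(ii) give
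	\[
		|A_+W|\le C\exp\big(b\Re\xi-c|\xi|^{3/2}\big)
	\]
	there. This is $O(e^{-Tb})$ on the first piece and $O(e^{-cn})$ on the second. On the remaining two pieces, Lemma~\ref{lem:outer} gives $|A_+W|\le Ce^{n(\Re\Psi+1/2)}\le Ce^{-cn}$. Finally, the length of $\Sigma$ in the variable $\xi$ is $O(n^{2/3})$.

	\emph{Step 3: deformation near the turning point.} Consider the fixed domain
	\[
		D:=\{\xi:|\xi|<X,\ \Im\xi>0,\ \Re\xi>-T\}.
	\]
	By Lemma~\ref{lem:inner}(i) and Hurwitz's theorem, $A_+$ has no zero in $\overline D$ for large $n$, while $A_-$ has exactly one. This zero is simple and lies at
	\begin{equation}\label{eq:zero}
		\xi_n=a\omega-\tfrac56n^{-1/3}+O(n^{-2/3}).
	\end{equation}
	The function $A_++A_-$ is real on the real axis and converges to $\Ai(-\xi)$, whose zeros are real and simple. So it has only real zeros in $\overline D$.

	Remove from $D$ the horizontal slit from $\xi_n$ to the line $\Re\xi=-T$. The resulting domain $D_n$ is simply connected, and $w$ omits $0$, $-1$ and $\infty$ on it. By (a) and the Cauchy--Riemann equations, $|w|<1$ in a thin strip above $[-T,X]$. Formula~\eqref{eq:F} defines $F$ in this strip, and Lemma~\ref{lem:G}(iv) and the monodromy theorem continue it to $D_n$. The continuation agrees with the function from Step~2 on $\Gamma\cap\partial D$, because $\Re w>-1$ along $\Gamma$.

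	Let $B\subset D$ be the disc with centre $\xi_n$ and a small fixed radius $\beta$, chosen so that $|A_-/A_+|<1/2$ on $\overline B$ for large $n$. Consider the left side of $D$, together with the two edges of the slit outside $B$. Their points can be reached from the strip by paths in $D_n$ of bounded length that keep a fixed distance from the zeros of $H_+H_-(H_++H_-)$. By Lemma~\ref{lem:G}(iv), $F$ is uniformly bounded at these points. They satisfy $\Re\xi\le-a/2-c$, so their contribution to $\int FW$ is negligible by~\eqref{eq:W}. The same holds for the part of $\Gamma$ with $\Re\xi\le-T$.

	Formula~\eqref{eq:local} below shows that $F$ is bounded near $\xi_n$. We may thus apply Cauchy's theorem on $D_n$, and together with~\eqref{eq:outer} we obtain
	\begin{equation}\label{eq:loop}
		\int_{-T}^{\xi_R}FW\,d\xi=\int_{\mathcal H}FW\,d\xi+\text{a negligible term}.
	\end{equation}
	Here $\mathcal H$ runs from $\xi_n-\beta$ to $\xi_n$ along the lower edge of the slit, and returns along the upper edge.

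	\emph{Step 4: the branch point.} Fix $s_*<a$ with $a-s_*<\beta/2$, so that $s_*\omega\in B$ for large $n$. The segment from $0$ to $s_*\omega$ avoids the slit, and by (c) we have $\Re w>-1$ on it. Hence $F$ is still given by~\eqref{eq:F} near $s_*\omega$, with the original branch of $G$. There $|w|>2$ and $\Re w>-1$, so Lemma~\ref{lem:G}(ii) applies and gives
	\[
		F=F_0-(A_+A_-)^{\alpha/2}A_-\,G(A_-/A_+),\qquad\text{where }|F_0|=|A_++A_-|^p.
	\]
	Since $A_++A_-$ has no zero in $B$, the function $F_0$ is a constant multiple of a branch of $(A_++A_-)^p$, and it extends holomorphically to $B$. On the slit disc we therefore have
	\begin{equation}\label{eq:local}
		F(\xi)=F_0(\xi)-(\xi-\xi_n)^{1+\alpha/2}\psi_n(\xi),
	\end{equation}
	where
	\[
		\psi_n:=\frac{A_-}{\xi-\xi_n}\Big(\frac{A_+A_-}{\xi-\xi_n}\Big)^{\alpha/2}G(A_-/A_+)
	\]
	is holomorphic on $B$. The logarithm that defines the middle factor is bounded uniformly in $n$, by Lemma~\ref{lem:inner}(i) and continuation along the fixed segment. Since $\alpha\to0$, the last two factors tend to $1$ uniformly. Thus $\psi_n-H_-(\xi)/(\xi-a\omega)\to0$ uniformly on $B$.

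	The term $F_0$ contributes nothing to the integral over $\mathcal H$. Using~\eqref{eq:W} and $b^{\alpha}\to1$, we find
	\begin{align*}
		\int_{\mathcal H}FW\,d\xi&=-2i\sin\frac{\pi\alpha}2\int_0^\beta s^{1+\alpha/2}\,\psi_n(\xi_n-s)\,W(\xi_n-s)\,ds\\
		&=-i\pi\alpha\,H_-'(a\omega)\,b^{-2}e^{b\xi_n}(1+o(1)).
	\end{align*}
	By~\eqref{eq:H} we have $-iH_-'(a\omega)=e^{i\pi/6}\Ai'(-a)$, and~\eqref{eq:zero} gives $b\xi_n=ab\omega-5/12+o(1)$. Combining this with~\eqref{eq:J} and~\eqref{eq:loop}, we arrive at
	\[
		J=2\pi\alpha\Ai'(-a)\,e^{-5/12}\,b^{-2}e^{-ab/2}\Big[\cos\Big(\frac{\sqrt3}2ab+\frac\pi6\Big)+o(1)\Big].
	\]
	This is the asserted formula. The statement on density follows because $(cN^{1/3})_{N\in\NN}$ is uniformly distributed modulo $1$ for every $c\ne0$, by Fej\'er's theorem~\cite[Chapter 1, Section 2]{KN}.
\end{proof}

\section{Stability and local eventual positivity for the semilinear equation}\label{sec:stability}

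In this section $N$ is fixed, and constants may depend on it.

\subsection{The limit projection}
Put $\varphi(g):=\int g$ and $Pg:=\varphi(g)K$ for $g\in E$. In similarity variables, the biharmonic semigroup becomes the $C_0$-semigroup on $E$ given by
\[
	(T(s)g)(x):=e^{Ns/4}\big(S(e^s-1)g\big)(e^{s/4}x)=\int_{\RR^N}K_{1-e^{-s}}(x-e^{-s/4}z)\,g(z)\,dz.
\]
It preserves $\varphi$ and fixes $K$, so $T(s)P=PT(s)=P$. The following estimate is standard, and we include the short proof.

\begin{lemma}\label{lem:gap}
	For all $s\ge0$ and $g\in E$, we have $\|T(s)g-Pg\|\le Ce^{-s/4}\|g\|$.
\end{lemma}

\begin{proof}
	The semigroup is bounded on $[0,1]$, so let $s\ge1$, $\|g\|\le1$ and $\varepsilon:=e^{-s/4}$. We must estimate the integral of $[K_{1-\varepsilon^4}(x-\varepsilon z)-K(x)]g(z)$ over $z$.

	Where $\varepsilon|z|\le\langle x\rangle/2$, the bracket is $O(\varepsilon\langle z\rangle\langle x\rangle^{-N-2})$ because $K$ is a Schwartz function. As $\langle z\rangle^{-N-1}$ is integrable, this region gives the required bound. In the complementary region, $|g(z)|\le C\varepsilon^{N+2}\langle x\rangle^{-N-2}$, and the integral of $|g|$ is $O(\varepsilon^2)$. Hence each of the two terms in the bracket contributes $O(\varepsilon^2\langle x\rangle^{-N-2})$ there.
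\end{proof}

\begin{remark}\label{rmk:mui}
	By Lemma~\ref{lem:gap}, the orbits of $T$ are relatively compact and $P$ is its only limit operator. If $T$ were locally eventually positive in the sense of~\cite[Definition 3.1]{Mui}, then $P$ would be positive by~\cite[Theorem 3.4]{Mui}. This is false, as $K$ changes sign. What survives is the positivity of $K$ near the origin. In the original variables, a neighbourhood of the origin becomes an expanding ball, and this is the source of Theorem~\ref{thm:main}(ii).
\end{remark}

\subsection{Global solutions}
Given a solution $u$ of~\eqref{eq:main}, put $v(s)(x):=e^{s/\alpha}u(e^s-1,e^{s/4}x)$. Duhamel's formula becomes
\begin{equation}\label{eq:v}
	v(s)=e^{\mu s}T(s)u_0+\int_0^se^{\mu(s-\sigma)}T(s-\sigma)f(v(\sigma))\,d\sigma,\qquad\mu:=\frac1\alpha-\frac N4.
\end{equation}
Note that $\mu\ge0$ for $p\le p_F$, and that $\mu\to0$ as $p\to p_F$.

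\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $N$ belong to the set $\mathcal N$ of Theorem~\ref{thm:gamma}, and put $\kappa:=-\gamma_N>0$. The number $\gamma(p):=\int|K|^{p-1}K$ depends continuously on $p$. We restrict $p\le p_F$ to a range in which
	\[
		\alpha\ge2/N,\qquad\mu\le1/8,\qquad\gamma(p)\le-\kappa/2.
	\]
	The constants below are uniform in this range.

	Write $v=MK+r$ with $M:=\varphi(v)$. Applying $\varphi$ to~\eqref{eq:v} gives
	\begin{equation}\label{eq:M}
		M'=\mu M+\varphi(f(v))=\mu M+\gamma(p)f(M)+O\big((|M|+\|r\|)^\alpha\|r\|\big).
	\end{equation}
	Applying $I-P$ and Lemma~\ref{lem:gap}, we obtain a constant $C_1\ge1$ such that
	\begin{equation}\label{eq:r}
		\|r(s)\|\le C_1e^{-(s-s_0)/8}\|r(s_0)\|+C_1\int_{s_0}^se^{-(s-\sigma)/8}\big(|M(\sigma)|+\|r(\sigma)\|\big)^p\,d\sigma
	\end{equation}
	for $s\ge s_0\ge0$. By~\eqref{eq:M}, we can fix $0<\theta<\min\{1,K(0)\}$ and $C_2>0$ such that
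	\begin{equation}\label{eq:cone}
		-C_2|M|^\alpha\le\frac{M'}M\le\mu-\frac\kappa4|M|^\alpha\qquad\text{whenever }M\ne0\text{ and }\|r\|\le\theta|M|.
	\end{equation}
	Next choose $\rho\in(0,1)$ with $C_2\rho^{2/N}\le1/16$ and $512\,C_1\rho^{2/N}\le\theta/4$. Finally choose $p_0<p_F$ in the above range so that $\mu<\kappa\rho^{4/N}/4$ for all $p\in[p_0,p_F]$. We will use that $2^p\le32$.

	(i): Choose $\delta$ so that $\|u_0\|\le\delta$ implies $|M(0)|<\rho$ and $C_1\|r(0)\|\le\theta\rho/4$. As long as $|M|\le\rho$ and $\|r\|\le\theta\rho$, estimate~\eqref{eq:r} gives
	\[
		\|r(s)\|\le\theta\rho/4+8C_1(2\rho)^p\le\theta\rho/2.
	\]
	So the solution can only leave this region at a time when $|M|=\rho$. At the first such time, however,~\eqref{eq:cone} yields $|M|'<0$, which is impossible. Hence $v$ remains bounded in $E$, and this proves (i).

	(ii): For fixed $s_0$, formula~\eqref{eq:v} and Gronwall's lemma show that $\varepsilon^{-1}v(s_0)\to e^{\mu s_0}T(s_0)g$ as $\varepsilon\to0$. By Lemma~\ref{lem:gap}, we may take first $s_0$ large and then $\varepsilon$ small, so that (i) applies and
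	\[
		M(s_0)>0,\qquad C_1\|r(s_0)\|\le\theta M(s_0)/4.
	\]
	Suppose that $M>0$ and $\|r\|\le\theta M$ on $[s_0,s)$. By~\eqref{eq:cone} we have $M'/M\ge-1/16$ there. Thus $M(\sigma)\le e^{(s-\sigma)/16}M(s)$ for $s_0\le\sigma\le s$, and in particular $M(s)>0$. Now~\eqref{eq:r} gives
	\begin{equation}\label{eq:ratio}
		\frac{\|r(s)\|}{M(s)}\le\frac\theta4e^{-(s-s_0)/16}+32C_1\int_{s_0}^se^{-(s-\sigma)/16}M(\sigma)^\alpha\,d\sigma\le\frac\theta2.
	\end{equation}
	By continuity, both inequalities persist for all $s\ge s_0$. Therefore
	\[
		v(s)(x)\ge M(s)\big(K(x)-\theta\big)>0\qquad\text{for }s\ge s_0\text{ and }|x|\le r_0,
	\]
	where $r_0$ is chosen so that $K>\theta$ on that ball. Returning to $u$ proves (ii).
\end{proof}

At the Fujita exponent, the source term makes these solutions decay faster than those of the linear equation.

\begin{corollary}
	Let $N\in\mathcal N$ and $p=p_F$. The solutions in Theorem~\ref{thm:main}{\upshape(ii)} satisfy
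	\[
		\Big(\frac{4|\gamma_N|}N\,t\log t\Big)^{N/4}u(t,t^{1/4}x)\longrightarrow K(x)\qquad\text{as }t\to\infty,
	\]
	uniformly in $x\in\RR^N$.
\end{corollary}

\begin{proof}
	Here $\mu=0$, so $M\to0$ by~\eqref{eq:cone}, and then $\|r\|/M\to0$ by~\eqref{eq:ratio}. It follows from~\eqref{eq:M} that $(M^{-\alpha})'\to\alpha\kappa$. Hence $(\alpha\kappa s)^{1/\alpha}v(s)\to K$ in $E$.
\end{proof}

\section{Blow-up for exponents close to one}\label{sec:blowup}

We conclude by showing that the interval of global existence in Theorem~\ref{thm:main} cannot reach down to $p=1$. A Fujita phenomenon for small data is thus present in every dimension, although for $N\in\mathcal N$ its threshold is not $p_F$.

\begin{proposition}\label{prop:blowup}
	For every $N\in\NN$ there is $p_1>1$ with the following property. If $1<p<p_1$ and $0\le g\in E\setminus\{0\}$, then the solution of~\eqref{eq:main} with $u_0=\varepsilon g$ blows up for all sufficiently small $\varepsilon>0$.
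\end{proposition}

\begin{proof}
	We may assume that $\int g=1$ and $\alpha\le2/N$. Fix $\Lambda>\|\Delta K\|_2^2/\|K\|_2^2$, and define $\ell$ by $\varepsilon^\alpha\ell^{4-N\alpha}=\Lambda$. Suppose that $u$ is global. Then $U(t,x):=\varepsilon^{-1}\ell^Nu(\ell^4t,\ell x)$ is a global solution of
	\[
		U_t+\Delta^2U=\Lambda f(U),\qquad U(0)=U_0:=\ell^Ng(\ell\,\cdot).
	\]
	We have $\|U_0\|_1=1$, and $S(1)U_0\to K$ in $H^2$ as $\varepsilon\to0$.

	Put $m(t):=\|U(t)\|_1+t^{N/4}\|U(t)\|_\infty$. Splitting Duhamel's integral at $t/2$ gives
	\[
		m(t)\le C+C\int_0^t\|U(\sigma)\|_\infty^\alpha\,m(\sigma)\,d\sigma.
	\]
	As long as $m^\alpha\le2$ and $\sigma\le1$, we have $\|U(\sigma)\|_\infty^\alpha\le2\sigma^{-1/2}$. Gronwall's lemma then gives $m\le m_0$, where $m_0$ depends only on $N$. If $m_0^\alpha<2$, this bound holds on all of $[0,1]$ by continuity.

	Now write
	\[
		U(1)=e^\Lambda S(1)U_0+\Lambda\int_0^1e^{\Lambda(1-\sigma)}S(1-\sigma)\big(f(U(\sigma))-U(\sigma)\big)\,d\sigma.
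	\]
	For $\tau\le1/2$, the integral over $[0,\tau]$ is $O(\tau^{1/2})$ in $H^2$, since $\|f(U)-U\|_1\le3m_0\sigma^{-1/2}$. On $[\tau,1]$ we use $\|S(t)\|_{L^2\to H^2}\le Ct^{-1/2}$ for $t\le1$, together with
	\[
		\|f(U)-U\|_2^2\le m_0\sup\big\{z(z^\alpha-1)^2:0\le z\le m_0\tau^{-N/4}\big\}.
	\]
	The right-hand side tends to $0$ with $\alpha$. So the whole integral tends to $0$ in $H^2$ as $\alpha\to0$, uniformly in $g$ and $\varepsilon$.

	By Fatou's lemma, the energy
	\[
		\mathcal E(U):=\frac12\|\Delta U\|_2^2-\frac\Lambda{p+1}\int|U|^{p+1}
	\]
	is upper semicontinuous in $(U,p)\in H^2\times[1,\infty)$. It is negative at $(e^\Lambda K,1)$ by the choice of $\Lambda$. Hence $\mathcal E(U(1))<0$ if $\alpha$ is below a bound depending only on $N$, and $\varepsilon$ is then small enough.

	We finish with a version of Levine's argument~\cite{Le}. For $t\ge1$, the function $Y:=\|U\|_2^2$ satisfies $Y'\ge-2(p+1)\mathcal E>0$ and $-\mathcal E'=\|U_t\|_2^2\ge(Y')^2/(4Y)$. Therefore $-\mathcal E\,Y^{-(p+1)/2}$ is non-decreasing, and $Y'\ge cY^{(p+1)/2}$. This contradicts global existence.
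\end{proof}

\begin{remark}
	If $\gamma_N>0$, the leading nonlinear term in~\eqref{eq:M} drives the mass away from zero, out of the range where our estimates are effective. We do not know whether blow-up then follows for all $p\le p_F$. The smallest dimension with $\gamma_N<0$, and the exact threshold exponent for $N\in\mathcal N$, also remain to be determined.
\end{remark}

\end{document}
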